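\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Newt}{Newt}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
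\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\dv}[1]{\underline{#1}}

\begin{document}

\title{Valuative independence of generic cluster characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic representation of an arbitrary quiver with potential is determined by its index with respect to any real stability parameter. It follows that the generic characters of a skew-symmetric cluster algebra of full rank are valuatively independent: the Newton polytope of a linear combination is the convex hull of those of its terms. We remove the rank hypothesis in several cases, including quivers with a reddening sequence and Jacobi-finite potentials with a cut. For quivers with a reddening sequence, we deduce that generic characters and theta functions have the same Newton polytopes, as conjectured by Fei.
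\end{abstract}

\maketitle
\tableofcontents

%==========================================================
\section{Introduction}

In \cite{FZ07}, S.~Fomin and A.~Zelevinsky conjectured that cluster monomials are linearly independent and are distinguished by their $g$-vectors. For skew-symmetric cluster algebras whose extended exchange matrix $\tB$ has full rank, both statements are part of the main theorem of P.-G.~Plamondon's paper \cite[Theorem 3.7]{Pla11}. The first follows from the second, because the $g$-vector is the leading exponent for one well-chosen degree.

Cluster monomials belong to the larger family of \emph{generic characters} of a quiver with potential \cite{GLS12, Pla13, CLS}. Call a family of non-zero Laurent polynomials \emph{valuatively independent} if the Newton polytope of any finite linear combination is the convex hull of the Newton polytopes of the members which occur in it. This forbids cancellation of leading terms for every degree at once. We consider the following statements:
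\begin{description}
\item[(L)] the generic characters are linearly independent;
\item[(V)] the generic characters are valuatively independent;
\item[(N)] the generic character and the theta function with the same $g$-vector have the same Newton polytope.
\end{description}
Statement (V) implies (L), which is part of \cite[Conjecture 1.1]{CLS}. Statement (N) is conjectured in the introduction of \cite{Fei}. Earlier results include
\begin{itemize}
\item the linear independence of cluster monomials, in full rank by C.~Fu and B.~Keller \cite{FK09} (in the $\Hom$-finite case) and by Plamondon \cite{Pla11}, and in any rank, in increasing generality, in \cite{CKLP}, \cite{GHKK} and \cite{Cao};
\item (L) for Jacobi-finite potentials in full rank, by Plamondon \cite{Pla13};
\item (L) when the exchange matrix annihilates no non-zero vector with non-negative entries, by G.~Cerulli Irelli, D.~Labardini-Fragoso and J.~Schr\"oer \cite{CLS}, and with coefficients by C.~Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS20};
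\item F.~Qin's theorem \cite{Qin} that the generic characters form a basis of the upper cluster algebra, given full rank and a reddening sequence;
\item J.~Fei's description \cite{Fei} of the generic Newton polytopes for mutation-acyclic quivers;
\item the analogues of (L) and (V) for theta functions, by M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller \cite{CMMM}.
\end{itemize}

We attach to a generic representation an index $\ind_\delta$ for each real stability parameter $\delta$. It is the $g$-vector when the entries of $\delta$ are negative. Theorem~\ref{theo::index} says that $\ind_\delta$ determines the generic representation, for every $\delta$ and every quiver with potential. No finiteness, non-degeneracy or rank condition is needed.

From this we obtain (V) for every potential when $\tB$ has full rank, that is, under the hypothesis of \cite[Theorem 3.7]{Pla11}. We also prove (V), and hence (L), for arbitrary $\tB$ in several cases, among them non-degenerate potentials on quivers with a reddening sequence and Jacobi-finite potentials with a cut (Theorem~\ref{theo::main}). In section~\ref{sect::theta} we deduce (N) for all quivers with a reddening sequence. We do not prove (L) without any hypothesis: in general, we only reduce it to the non-vanishing of certain Euler characteristics (Remark~\ref{rema::open}).

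The plan of separating leading exponents in generic directions comes from \cite{CMMM}. The proof there uses the positivity of broken lines, whereas generic characters can have negative coefficients. We compare two degeneracy loci by means of a Chern class instead. This was suggested by Mukai's argument for the connectedness of moduli spaces of sheaves, see \cite{KLS}. The incidence varieties we use are in the spirit of \cite{DF}, and the Hall algebra computation of section~\ref{sect::coefficients} follows the method of K.~Nagao \cite{Nag} and T.~Bridgeland \cite{Bri}.

%==========================================================
\section{Recollections}

\subsection{Quivers with potentials}

We work over $\bC$. Let $(Q,W)$ be a reduced quiver with potential \cite{DWZ08} with vertices $1,\dots,r$. Loops and $2$-cycles are allowed. Let $J$ be its completed Jacobian algebra and $\fm$ the ideal generated by the arrows. A \emph{module} is a finite-dimensional nilpotent representation of $Q$ satisfying the relations $\partial_aW$, and a \emph{brick} is a module with endomorphism algebra $\bC$. We write $\dv M$ for the dimension vector of $M$, $D$ for the linear dual, and $\hom$, $\ext^1$ for the dimensions of $\Hom$, $\Ext^1$. A \emph{family} of modules over a variety is a representation in vector bundles whose fibres are modules.

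Let $B=(b_{ij})$, where $b_{ij}$ is the number of arrows $j\to i$ minus the number of arrows $i\to j$. (In \cite{Pla11}, $Q$ is replaced by its opposite.) Fix an integer $n\times r$ matrix $\tB$ whose first $r$ rows form $B$. We say that $W$ is \emph{graded} if the arrows can be given integer degrees for which all cycles of $W$ have degree $1$. A potential with a cut is graded.

For modules $F$ and $L$, we use the standard complex $C^\bullet(F,L)$ in degrees $0$ to $3$:
\begin{gather*}
C^0=C^3=\bigoplus_i\Hom_\bC(F_i,L_i),\\
C^1=\bigoplus_a\Hom_\bC(F_{s(a)},L_{t(a)}),\qquad
C^2=\bigoplus_a\Hom_\bC(F_{t(a)},L_{s(a)}).
\end{gather*}
Here $d^0\psi=(L_a\psi_{s(a)}-\psi_{t(a)}F_a)_a$. An element $\eta\in C^1$ defines a representation of $Q$ on $L\oplus F$, with matrices $\left(\begin{smallmatrix}L_a&\eta_a\\0&F_a\end{smallmatrix}\right)$, and $d^1\eta$ consists of the upper right blocks of the $\partial_aW$ in this representation. The trace pairing identifies $C^i(F,L)$ with $DC^{3-i}(L,F)$. Under it, $d^1$ is the transpose of $d^1$, by the symmetry of the Hessian of the trace of $W$, and $d^2$ is defined as the transpose of $d^0$. Thus we have natural isomorphisms
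\begin{equation}\label{eq::cohomology}
\begin{aligned}
H^0(F,L)&=\Hom(F,L), & H^1(F,L)&=\Ext^1(F,L),\\
H^3(F,L)&=D\Hom(L,F), & H^2(F,L)&=D\Ext^1(L,F).
\end{aligned}
\end{equation}
We write $Z^i(F,L)$ for the space of cocycles. If $F$ varies in a family and $L$ is fixed, then in the Grothendieck group of vector bundles
\begin{equation}\label{eq::class}
\sum_j(-1)^j[C^j(F,L)]=\sum_i(B\dv L)_i\,[DF_i].
\end{equation}

\subsection{Generic characters}\label{sect::generic}

Let $I_i$ be the injective hull of the simple module at $i$ in the category of unions of modules, so that $\Hom(F,I_i)=DF_i$. For $g\in\bZ^r$ put
\[
I^0=\bigoplus_iI_i^{[-g_i]_+},\qquad I^1=\bigoplus_iI_i^{[g_i]_+},
\]
where $[a]_+=\max(a,0)$. We call $g$ \emph{finite} if some morphism $I^0\to I^1$ has a finite-dimensional kernel. When $J$ is finite-dimensional, every $g$ is finite.

Let $g$ be finite. Choose $p$ larger than twice the dimension of all the modules under discussion, let $I^j[p]\subset I^j$ be the part annihilated by $\fm^p$, and put $P=\Hom(I^0[p],I^1[p])$. This space is finite-dimensional. Each $f\in P$ extends to a morphism $I^0\to I^1$. For general $f$ the extension has the same kernel as $f$, since the socle series of this kernel stops before step $p$. We denote it by $M_f$. Over a dense open subset of $P$, the $M_f$ form a family, and the Euler characteristic and the non-emptiness of each quiver Grassmannian $\Gr_e(M_f)$ are constant. A submodule of $M_f$ which is singled out by a constructible condition also varies in a family over a dense open subset.

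Let $\tg\in\bZ^n$ be a vector whose first $r$ entries form a finite vector $g$. Its \emph{generic character} is
\[
X_{\tg}=x^{\tg}\sum_{e\in\bN^r}\chi\big(\Gr_e(M_f)\big)\,x^{\tB e}\qquad(f\text{ general}).
\]
Since the last $n-r$ entries of $\tg$ are arbitrary, linear independence of the $X_{\tg}$ amounts to that of the $X_{(g,0)}$ over the ring of Laurent polynomials in the frozen variables.

A decorated module $(M,V)$ has a $g$-vector, whose $i$-th entry is $\ext^1(S,M)-\hom(S,M)+\dim V_i$ for $S$ the simple module at $i$, and an $E$-invariant $\hom(M,M)+g\cdot\dv M$. An irreducible component of a variety of decorated modules is \emph{strongly reduced} if the codimension of its general orbit equals its general $E$-invariant.

\begin{theorem}[{\cite[Theorem 1.2]{Pla13}, \cite[Theorem 1.2 and its proof]{CLS}}]\label{theo::CLS}
A strongly reduced component is determined by its general $g$-vector. The vectors which occur are the finite ones, and the general member of the component attached to $g$ is $M_f$, suitably decorated. The same holds with any finite-dimensional basic algebra in place of $J$.
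\end{theorem}

We call $g$ \emph{rigid} if it is the $g$-vector of a decorated module with vanishing $E$-invariant. Then $g$ is finite and the general $M_f$ are all isomorphic. By \cite[Section 4]{Pla11}, rigid vectors correspond to the rigid objects, reachable or not, of the subcategory $\mathcal D$ of the cluster category used there. If $Q$ has no cycles of length $\leq2$ and $W$ is non-degenerate, their characters include all cluster monomials \cite{DWZ10, Pla11}.

\subsection{Stability}\label{sect::stability}

The following facts can be found in \cite{King}, \cite[Section 3]{BKT} and \cite{FeiC}. For $\delta\in\bR^r$, let $\cW=\cW_\delta$ be the category of modules $F$ such that $\delta\cdot\dv F=0$ and $\delta\cdot\dv{F'}\leq0$ for all $F'\subset F$. It is abelian and closed under extensions. The subobjects of $F$ in $\cW$ are the submodules on which $\delta$ vanishes.

Among the submodules of a module $M$ on which $\delta$ is maximal, there is a smallest one $t_\delta M$ and a largest one $\bar t_\delta M$. The quotient $w_\delta M=\bar t_\delta M/t_\delta M$ lies in $\cW$, and its subobjects in $\cW$ correspond to the maximizing submodules. There are no non-zero morphisms from $t_\delta M$ to an object of $\cW$ or to $M/\bar t_\delta M$, and none from an object of $\cW$ to $M/\bar t_\delta M$.

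The simple objects of $\cW$ of dimension vector $s$ have a coarse moduli variety $\cM_s$. Moreover, there is a \emph{projective} variety $\mathsf H_s$ carrying a family of objects of $\cW$ of dimension vector $s$ in which all these simple objects occur. One may take the moduli space of framed semistable modules of \cite{ER}; it is projective because our modules are nilpotent. In both constructions, $\delta$ may be replaced by an integral vector having the same signs on the dimension vectors $e\leq s$.

\subsection{Hall algebras}\label{sect::hall}

This subsection is only needed in section~\ref{sect::coefficients}. Let $\cH$ be the motivic Hall algebra of the category of modules, completed with respect to dimension. The product $a*b$ parametrizes extensions with submodule in $a$ and quotient in $b$. A constructible subcategory $\cE$ defines an element $1_\cE$. Let $q$ be the class of the affine line. Let $\cH_{\rm reg}$ be the span of the families parametrized by varieties, where the scalars include $\bQ$, $q^{-1}$ and all $(1+q+\dots+q^m)^{-1}$, but not $(q-1)^{-1}$.

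We use the following theorem of D.~Joyce \cite{Joy}, in the form given in \cite[Sections 5 and 11]{Bri}. The space $\cH_{\rm reg}$ is a subalgebra, commutative modulo $q-1$. The map $\int$ which sends a family of dimension vector $e$ over $T$ to $\chi(T)y^e$, and $q$ to $1$, is a ring homomorphism on $\cH_{\rm reg}$. For $a,b\in\cH_{\rm reg}$ of degrees $e,e'$,
\begin{equation}\label{eq::poisson}
\int\frac{a*b-b*a}{q-1}=\pm(e\cdot Be')\int a\int b .
\end{equation}
The potential is polynomial in \cite{Bri}. This is harmless, since $W$ can be truncated for nilpotent modules of bounded dimension.

%==========================================================
\section{Independence of generic characters}

\subsection{Generic modules are determined by their $\delta$-index}\label{sect::index}

For a finite vector $g$ and $\delta\in\bR^r$, define the \emph{$\delta$-index}
\[
\ind_\delta g=g+B\,\dv{t_\delta M_f}\qquad(f\text{ general}).
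\]

\begin{theorem}\label{theo::index}
Let $(Q,W)$ be any quiver with potential and let $\delta\in\bR^r$. If $g$ and $h$ are finite vectors with $\ind_\delta g=\ind_\delta h$, then $g=h$.
\end{theorem}

We first show that, in two respects, $M_f/t_\delta M_f$ behaves like a generic kernel with $g$-vector $\ind_\delta g$ (Lemmas~\ref{lemm::open} and~\ref{lemm::complex}).

Fix a finite $g$. A \emph{torsion family} is a family of submodules $L_f\subset M_f$, over a dense open subset $P^\circ\subset P$ as in section~\ref{sect::generic}, such that $\Hom(L_f,M_f/L_f)=0$. We put $\ell=\dv{L_f}$ and $\gamma=g+B\ell$. The modules $t_\delta M_f$ give an example.

Let $R_e$ be the scheme of representations of $J/\fm^p$ of dimension vector $e$, and let $G_e$ be the base change group. The tangent space of $R_e$ at $E$ is $Z^1(E,E)$. Let $V_e$ be the scheme of triples $(E,\iota,f)$, where $E\in R_e$, $\iota:E\to I^0$ is an injective morphism, $f\in P$ and $f\iota=0$. The spaces $\Hom(E,I^j)$ form vector bundles on $R_e$. For injective $\iota$, the map $f\mapsto f\iota$ from $P$ to $\Hom(E,I^1)$ is onto. Hence
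\begin{equation}\label{eq::smooth}
V_e\longrightarrow R_e\ \text{ is smooth of relative dimension }\dim P-g\cdot e .
\end{equation}

\begin{lemma}\label{lemm::torsion}
Let $L=L_f\subset M=M_f$ be a member of a torsion family. Then $R_\ell$ is smooth at $L$, of dimension $\dim G_\ell+g\cdot\ell$, and the map $\Ext^1(L,L)\to\Ext^1(L,M)$ is bijective.
\end{lemma}

\begin{proof}
Over $P^\circ$, the scheme $V_\ell$ is a principal $G_\ell$-bundle over the relative quiver Grassmannian of the $M_f$. The relative tangent space of this Grassmannian at $L_f$ is $\Hom(L_f,M_f/L_f)=0$. So it is unramified over $P^\circ$ along the section $f\mapsto L_f$, and this section is an open immersion. Thus $V_\ell$ is smooth of dimension $\dim P+\dim G_\ell$ at the corresponding points. The first assertion follows from \eqref{eq::smooth}.

Since $\dim Z^1(L,L)=\dim G_\ell-\hom(L,L)+\ext^1(L,L)$, we get
\[
\ext^1(L,L)=\hom(L,L)+g\cdot\ell=\hom(L,M)+g\cdot\ell .
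\]
The last number is the dimension of the cokernel of $\Hom(L,I^0)\to\Hom(L,I^1)$, which contains $\Ext^1(L,M)$. On the other hand, $\Ext^1(L,L)\to\Ext^1(L,M)$ is injective because $\Hom(L,M/L)=0$.
\end{proof}

Given a torsion family and a family $(U_t)_{t\in T}$ of modules of dimension vector $u$, let $Y_T$ be the variety of triples $(t,f,\varphi)$, where $t\in T$, $f\in P^\circ$, and $\varphi:U_t\to M_f/L_f$ is an injective morphism with $\Hom(L_f,\Coker\varphi)=0$.

\begin{lemma}\label{lemm::open}
The projection $Y_T\to T$ is open. If $T$ is irreducible, then all irreducible components of $Y_T$ have dimension $\dim T+\dim P-\gamma\cdot u$.
\end{lemma}

\begin{proof}
We may assume that the bundles underlying the family are trivial. Let $\Omega\subset T\times R_\ell$ be the open set of pairs $(t,L)$ such that $R_\ell$ is smooth at $L$ and $\Hom(L,U_t)=0$. Put $c_j=\dim C^j(U_t,L)$. By \eqref{eq::cohomology}, the spaces $Z^2(U_t,L)$ form a vector bundle of rank $c_2-c_3$ on $\Omega$. Let $\Xi$ be the zero scheme of the section $(t,L,\eta)\mapsto d^1\eta$ of its pull-back to $\Omega\times C^1$. A point of $\Xi$ defines an extension
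\[
0\longrightarrow L\longrightarrow E\longrightarrow U_t\longrightarrow0 .
\]

Let $\widehat Y\to Y_T$ be the bundle whose points consist in addition of a graded basis of $L_f$ and a graded linear lift $U_t\to M_f$ of $\varphi$. Its fibres are irreducible of dimension $\dim G_\ell+c_0$. A point of $\widehat Y$ gives a point of $\Xi$ and an embedding $E\subset M=M_f$. We claim that $\Xi$ is smooth over $T$ at such a point.

Write $U=U_t$. Since $\Hom(L,M/E)=0$, the map $\Ext^1(L,E)\to\Ext^1(L,M)$ is injective. By Lemma~\ref{lemm::torsion}, $\Ext^1(L,L)\to\Ext^1(L,E)$ is then onto, so $\Ext^1(L,E)\to\Ext^1(L,U)$ is zero. Dually, $H^2(U,L)\to H^2(E,L)$ is zero. Each $\zeta\in Z^2(U,L)$ is therefore the coboundary of some
\[
(\xi,\eta')\in C^1(E,L)=C^1(L,L)\oplus C^1(U,L).
\]
Here $\xi$ is a cocycle, because $\zeta$ vanishes on $L$. Thus $(\xi,\eta')$ is a tangent vector to $R_\ell\times C^1$, and its coboundary is the derivative of our section in this direction. The derivative relative to $T$ is onto, which proves the claim.

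The relative dimension of $\Xi$ over $T$ at these points is $\dim G_\ell+g\cdot\ell+c_1-c_2+c_3$. Now $\widehat Y$ is the subset of $\Xi\times_{R_{\ell+u}}V_{\ell+u}$ defined by the conditions $f\in P^\circ$, $\iota(L)=L_f$ and $\Hom(L,M_f/\iota(E))=0$. These are open, the second by the proof of Lemma~\ref{lemm::torsion}. By \eqref{eq::smooth}, $\widehat Y$ is smooth over $T$, so $Y_T\to T$ is open. By \eqref{eq::class}, the relative dimension of $Y_T$ is
\[
\dim P-g\cdot u-(c_0-c_1+c_2-c_3)=\dim P-\gamma\cdot u .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemm::complex}
Let $L\subset E\subset M=M_f$ be submodules, and put $U=E/L$ and $\gamma=g+B\dv L$. Let $(F_t)_{t\in T}$ be a family of modules with $\Hom(L,F_t)=0$. Let $\cZ\subset C^1(F,U)$ be a subbundle whose fibres consist of cocycles and contain all coboundaries. Then there is a map of vector bundles $\cE_0\to\cE_1$ on $T$ such that
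\[
[\cE_1]-[\cE_0]=\sum_i\gamma_i[DF_i]+[C^0(F,U)]-[\cZ].
\]
Its kernel at $t$ is the space of morphisms $F_t\to M/E$ whose image under the connecting map to $\Ext^1(F_t,U)$ is represented by an element of $\cZ_t$.

If $E=L$, this map is a natural transformation between exact functors of $F$, on the category of modules with $\Hom(L,F)=0$.
\end{lemma}

\begin{proof}
The functors $C^j(-,E)$ are represented by finite sums $K^j$ of copies of the $I_i$. The sequence $0\to E\to K^0\to K^1\to K^2$ is exact. Indeed, $H^0(-,E)=\Hom(-,E)$, and a class in $\Ext^1(F,E)$ vanishes when pulled back to the extension it defines. By injectivity, there are $\theta_j:K^j\to I^j$ such that $\theta_0$ extends the inclusion of $E$ and $f\theta_0=\theta_1d^0$. Consider the complex
\begin{gather*}
K^0\longrightarrow I^0\oplus K^1\longrightarrow I^1\oplus K^2,\\
\psi\mapsto(\theta_0\psi,d^0\psi),\qquad(\alpha,\eta)\mapsto(f\alpha-\theta_1\eta,d^1\eta).
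\end{gather*}
The first map is injective, hence split. The kernel of the second is $(M\oplus K^0)/E$, so the cohomology in the middle is $M/E$. After applying $\Hom(F_t,-)$, the middle cohomology is therefore $\Hom(F_t,M/E)$.

Up to sign, the extension of $(M\oplus K^0)/E$ by $E$ is the pull-back both of $M\to M/E$ and of $K^0\to K^0/E$. So the morphism represented by $(\alpha,\eta)$ has class $\pm[\eta]$ in $\Ext^1(F_t,E)$.

Let $\widetilde\cZ$ be the preimage of $\cZ$ in $C^1(F,E)$. Then $d^1$ maps $\widetilde\cZ$ to $Z^2(F,L)$, which is a vector bundle of class $[C^2(F,L)]-[C^3(F,L)]$ by \eqref{eq::cohomology}. Put
\[
\cE_0=\big(\Hom(F,I^0)\oplus\widetilde\cZ\big)/C^0(F,E),\qquad
\cE_1=\Hom(F,I^1)\oplus Z^2(F,L).
\]
The induced map has the required kernel, and the class is given by \eqref{eq::class}. If $E=L$, then $\cE_0$ and $\cE_1$ are built from exact functors by taking the cokernel of an injection and the kernel of a surjection, so they are exact.
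\end{proof}

\begin{proposition}\label{prop::comparison}
If $\ind_\delta g=\ind_\delta h$, then the modules $w_\delta M$ have the same dimension vector for the general kernels $M$ attached to $g$ and to $h$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the common index. For both $g$ and $h$ we use the torsion family $t_\delta M_f$, shrinking $P^\circ$ so that the modules $N_f=w_\delta M_f$ also form a family. An embedding of an object of $\cW$ in $M_f/t_\delta M_f$ lands in $N_f$, and the condition on its cokernel in the definition of $Y_T$ is automatic. Let $\cS_g$ be the class of objects of $\cW$ which embed in some $N_f$, and define $\cS_h$ likewise. By Lemma~\ref{lemm::open}, membership in either class is an open condition in families of objects of $\cW$.

Choose $U\in\cS_g\cap\cS_h$ of maximal dimension, and put $u=\dv U$. Let $A$ be an irreducible component of the variety of pairs $x=(f,\varphi)$, where $\varphi$ embeds $U$ in $N_f$. Then $\dim A=\dim P-\gamma\cdot u$. Let $A'$ be such a component for $h$. For $x$ in $A$ or $A'$, put $C_x=N_f/\varphi(U)$. It is enough to show that all $C_x$ vanish. Assuming they do not, we will find a larger object in $\cS_g\cap\cS_h$.

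\emph{Step 1: a projective family.}
Replace $A$ and $A'$ by dense open subsets on which the set of dimension vectors of submodules of $C_x$ is constant. Among the non-zero subobjects in $\cW$ of all the $C_x$, take one of minimal dimension, with dimension vector $s$. By symmetry, we may assume that it occurs over $A$. By minimality,
\begin{itemize}
\item[$(*)$] if $F\in\cW$ has dimension vector $s$ and $x$ is in $A$ or $A'$, then any non-zero morphism $F\to C_x$ is injective, and $F$ is then simple in $\cW$.
\end{itemize}
For $x\in A$, let $\Sigma_x\subset\cM_s$ be the set of simple objects which embed in $C_x$. It is finite and non-empty, and depends constructibly on $x$. Choose an irreducible closed subset $Z\subset\cM_s$ which meets $\Sigma_x$ for general $x$, of minimal dimension $m$. Any given proper closed subset of $Z$ is then disjoint from $\Sigma_x$ for general $x$.

In the open subset of $\mathsf H_s$ parametrizing simple objects, choose an irreducible subvariety of dimension $m$ which maps dominantly to $Z$. Let $T$ be its closure, with its family $(F_t)$. The spaces $Z^1(F_t,U)$ define a rational section of a Grassmann bundle of $C^1(F,U)$. Replacing $T$ by the closure of the graph of this section, we obtain a subbundle $\cZ\subset C^1(F,U)$ with $\cZ_t=Z^1(F_t,U)$ for general $t$. By continuity, each $\cZ_t$ consists of cocycles and contains the coboundaries. The variety $T$ is irreducible and projective, of dimension $m$.

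Let $T^s\subset T$ be the open set where $F_t$ is simple. It maps to $Z$. Let $T^\circ\subset T^s$ be a dense open subset on which this map is quasi-finite and $\cZ_t=Z^1(F_t,U)$. The image of $T^s\setminus T^\circ$ and the complement of the image of $T^\circ$ lie in a proper closed subset of $Z$. Using $(*)$ and shrinking $A$, we conclude that for all $x\in A$,
\[
\Delta_x=\{t\in T\mid\Hom(F_t,C_x)\neq0\}
\]
is a finite non-empty subset of $T^\circ$.

\emph{Step 2: a dimension count.}
Let $z$ be the rank of $\cZ$, let $c=\dim C^0(F_t,U)$, and put $\rho=\gamma\cdot s+c-z$. The total space $T^+$ of $\cZ$ is irreducible and carries a family of extensions $U^+_{t,\eta}$ of $F_t$ by $U$, all in $\cW$. By Lemma~\ref{lemm::open} for $g$, the components of $Y_{T^+}$ have dimension
\[
m+z+\dim P-\gamma\cdot(u+s)=\dim A+m+c-\rho .
\]
Restriction to $U$ sends a point of $Y_{T^+}$ to a pair $(f,\varphi)$. The fibre over any $x\in A$ has dimension at least $c+1$. To see this, fix $t\in\Delta_x$ and a non-zero $\psi:F_t\to C_x$. Each graded linear lift $F_t\to N_f$ of a non-zero multiple of $\psi$ determines a cocycle $\eta\in\cZ_t$ and an embedding of $U^+_{t,\eta}$ which extends $\varphi$. Therefore
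\[
m\geq\rho+1,
\]
and some $U^+_{t,\eta}$ lies in $\cS_g$.

\emph{Step 3: a Chern class.}
Fix $x\in A$ and $x'\in A'$. Apply Lemma~\ref{lemm::complex} to each of them, with $L=t_\delta M_f$ and with $E$ the preimage of $\varphi(U)$. We get maps $\cE_0\to\cE_1$ and $\cE_0'\to\cE_1'$ on $T$. As the two indices agree,
\[
[\cE_1]-[\cE_0]=[\cE_1']-[\cE_0'],
\]
and this class has rank $\rho$. Since $\Hom(F_t,M_f/E)=\Hom(F_t,C_x)$, the first map fails to be injective exactly on $\Delta_x$. We claim that the second map fails to be injective at some point.

This is clear if $\rho<0$. Let $\rho\geq0$. By the Thom--Porteous theorem \cite[Theorem 14.4]{Ful}, the components of $\Delta_x$ have codimension at most $\rho+1$. If equality holds, then $c_{\rho+1}(\cE_1-\cE_0)\cap[T]$ is represented by a positive cycle with support $\Delta_x$. Now $\Delta_x$ is finite and non-empty, and $m\geq\rho+1$. So $m=\rho+1$, and this Chern class has positive degree. If $\cE_0'\to\cE_1'$ were injective on every fibre, its cokernel would be a vector bundle of rank $\rho$, and the same Chern class would vanish. The claim follows.

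We obtain a non-zero morphism $F_t\to C_{x'}$ whose class is represented by some $\eta\in\cZ_t$. It is injective by $(*)$, so $U^+_{t,\eta}\in\cS_h$. Thus $\cS_g$ and $\cS_h$ both define non-empty open subsets of the irreducible variety $T^+$. These subsets meet, which contradicts the maximality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo::index}]
Put $\delta(\tau)=\delta+\tau(1,\dots,1)$. For any module $M$, the submodule $t_{\delta(\tau)}M$ changes at finitely many values of $\tau$, and for small $\varepsilon>0$,
\[
t_{\delta(\tau-\varepsilon)}M=t_{\delta(\tau)}M,\qquad t_{\delta(\tau+\varepsilon)}M=\bar t_{\delta(\tau)}M .
\]
So the index jumps by $B\,\dv{w_{\delta(\tau)}M}$ as the parameter passes $\tau$. By Proposition~\ref{prop::comparison} and induction on the jumps, $\ind_{\delta(\tau)}g=\ind_{\delta(\tau)}h$ for all $\tau\geq0$. For large $\tau$ this reads
\[
g+B\dv M=h+B\dv{M'},
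\]
where $M$ and $M'$ are the general kernels attached to $g$ and $h$.

Apply \eqref{eq::cohomology} and \eqref{eq::class} with $F$ a simple module. They show that if $(M,V)$ has $g$-vector $g$, then the decorated $J^{\rm op}$-module $(DM,V)$ has $g$-vector $g+B\dv M$. Its $E$-invariant is that of $(M,V)$, because $\dv M\cdot B\dv M=0$. Hence the duals of the components attached to $g$ and $h$ are strongly reduced and have the same general $g$-vector. They coincide by Theorem~\ref{theo::CLS}, and so $g=h$.
\end{proof}

%----------------------------------------------------------
\subsection{Leading coefficients}\label{sect::coefficients}

Fix $v\in\bR^n$ with entries linearly independent over $\bQ$, and give the monomial $x^a$ the degree $v\cdot a$. Put $\delta=\tB^{\mathsf T}v$ and $\cW=\cW_\delta$. An integer vector $u$ with $\delta\cdot u=0$ satisfies $\tB u=0$, and in particular $Bu=0$. For $N\in\cW$, let
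\[
c(N)=\sum_{\delta\cdot u=0}\chi\big(\Gr_u(N)\big)
\]
be the Euler characteristic of the variety of its subobjects in $\cW$. By section~\ref{sect::stability}, for general $f$,
\begin{equation}\label{eq::leading}
X_{\tg}=c(N_f)\,x^{\tg+\tB\,\dv{t_\delta M_f}}+\text{terms of smaller degree},\qquad N_f=w_\delta M_f .
\end{equation}
When $\tB$ has full rank, $N_f=0$ and the coefficient is $1$. We now study it in general.

Put $\lambda(U)=-g\cdot\dv U$ and $N=N_f$. For a torsion-free class $\cF$ of $\cW$, let $N_\cF$ be the smallest subobject of $N$ with quotient in $\cF$, and let $L_\cF$ be its preimage in $M_f$. There are no non-zero morphisms from $L_\cF$ to $M_f/L_\cF$ or to an object of $\cF$. We apply Lemma~\ref{lemm::complex} with $E=L=L_\cF$, and denote by $H_\cF(U)$ the cokernel of the resulting map at $U\in\cF$. Since $B\dv U=0$, we obtain
\begin{equation}\label{eq::hom}
\hom(U,N/N_\cF)=\lambda(U)+\dim H_\cF(U).
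\end{equation}
An exact sequence $0\to U'\to U\to U''\to0$ with terms in $\cF$ gives an exact sequence
\begin{equation}\label{eq::long}
\begin{split}
\Hom(U,N/N_\cF)&\to\Hom(U',N/N_\cF)\\
&\to H_\cF(U'')\to H_\cF(U)\to H_\cF(U')\to0 .
\end{split}
\end{equation}

Let $\Sub N$ be the category of subobjects in $\cW$ of finite sums of copies of $N$. For a brick $S$, let $\Filt S$ be the abelian category of iterated extensions of $S$. If $\cF'\subsetneq\cF$ are torsion-free classes with no other between them, then $\cF\cap{}^\perp\cF'=\Filt S$ for a brick $S$, called the \emph{label} of the inclusion \cite{DIRRT, AP}. Here ${}^\perp\cF'$ consists of the objects of $\cW$ without non-zero morphisms to $\cF'$. If $S$ has an injective hull $E(S)$ in $\Filt S$, we let $\kappa(S)$ be the Euler characteristic of the set of subobjects of $E(S)$ in $\Filt S$.

\begin{proposition}\label{prop::product}
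Assume that the general $N_f$ are all isomorphic to $N$. Then $\Sub N$ is a torsion-free class of $\cW$, and chains of torsion-free classes inside it have length at most $\dim N$. Let $S_1,\dots,S_k$ be the labels of a maximal chain $0=\cF_0\subset\dots\subset\cF_k=\Sub N$. Then each $E(S_i)$ exists, $\lambda(S_i)>0$, and
\[
c(N)=\prod_{i=1}^k\kappa(S_i)^{\lambda(S_i)} .
\]
\end{proposition}

\begin{proof}
Let $\cF'\subset\cF$ be torsion-free classes, and put $K=N_{\cF'}/N_\cF\in\cF\cap{}^\perp\cF'$. A morphism from an object of ${}^\perp\cF'$ to $N/N_\cF$ lands in $K$. Apply Lemma~\ref{lemm::open} to the torsion family $L_\cF$ and the single module $K$. The resulting variety has dimension $\dim P+\lambda(K)$, and its fibre over a general $f$ contains a copy of $\Aut K$. So $\hom(K,K)\leq\lambda(K)$, and \eqref{eq::hom} gives
\begin{equation}\label{eq::vanish}
H_\cF(K)=0 .
\end{equation}

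Taking $\cF'=0$ and $\cF=\cW$, we get $H_\cW(N)=0$. By \eqref{eq::long}, $H_\cW$ vanishes on $\Sub N$, and morphisms $U'\to N$ extend to $U$ whenever $U/U'\in\Sub N$. Hence $\Sub N$ is closed under extensions. Moreover, $\lambda(U)=\hom(U,N)>0$ for non-zero $U\in\Sub N$.

If $\cF'\subsetneq\cF\subset\Sub N$, choose a non-zero $U\in\cF\cap{}^\perp\cF'$. Then $\hom(U,K)\geq\lambda(U)>0$, so $N_\cF\neq N_{\cF'}$. This bounds the length of chains.

Let $K_i\neq0$ be the module $K$ attached to $\cF_{i-1}\subset\cF_i$. By \eqref{eq::vanish} and \eqref{eq::long}, $H_{\cF_i}$ vanishes on $S_i$, and then on $\Filt S_i$. Thus $\hom(U,K_i)=\lambda(U)$ for $U\in\Filt S_i$. So $K_i$ is injective in $\Filt S_i$, and $K_i\cong E(S_i)^{\lambda(S_i)}$.

We now pass to the Hall algebra. Let $\sigma$ be the automorphism of $\cH$ which multiplies degree $u$ by $q^{-g\cdot u}$. Let $(\cE,K)$ be $(\Filt S_i,K_i)$ or $(\Sub N,N)$. The stack of morphisms $U\to K$ with $U\in\cE$ has class $\sigma(1_\cE)$. Decomposing morphisms into kernel and image gives
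\[
\sigma(1_\cE)=1_\cE*\Gamma,
\]
where $\Gamma\in\cH_{\rm reg}$ is the family of subobjects of $K$ in $\cE$. Write $\Gamma_i$ and $\Gamma_N$ for these elements.

Let $\epsilon=\log1_{\Filt S_i}$. We claim that $(q-1)\epsilon\in\cH_{\rm reg}$. By the Baker--Campbell--Hausdorff formula, $\log\Gamma_i$ is the sum of $\sigma\epsilon-\epsilon$ and of iterated brackets in $\epsilon$ and $\sigma\epsilon-\epsilon$, each involving the latter. If the claim holds in degrees smaller than $u$, these brackets are regular in degree $u$. Then $(q^{-g\cdot u}-1)\epsilon_u$ is regular. As $\epsilon$ is supported in degrees with $-g\cdot u>0$, the claim follows by induction.

Since $B\dv{S_i}=0$, formula \eqref{eq::poisson} now shows that conjugation by $1_{\Filt S_i}$ preserves $\cH_{\rm reg}$ and $\int$. From $1_{\cF_i}=1_{\Filt S_i}*1_{\cF_{i-1}}$ we get
\[
1_{\cF_i}^{-1}*\sigma(1_{\cF_i})=\big(1_{\cF_{i-1}}^{-1}*\Gamma_i*1_{\cF_{i-1}}\big)*\big(1_{\cF_{i-1}}^{-1}*\sigma(1_{\cF_{i-1}})\big).
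\]
Therefore $\int\Gamma_N=\prod_i\int\Gamma_i$. All these series are polynomials, and we set $y=1$. The left side becomes $c(N)$. The factor $\int\Gamma_i$ becomes $\kappa(S_i)^{\lambda(S_i)}$, by passing to the fixed points of the torus which scales the summands of $K_i$.
\end{proof}

The assumption of Proposition~\ref{prop::product} holds when $g$ is rigid. It also holds in the following case.

\begin{lemma}\label{lemm::finite}
Assume that $J$ is finite-dimensional, and put $N_I=w_\delta(\bigoplus_iI_i)$. Then $\Sub N_I=\cW$, and for every $g$ the general $N_f$ are all isomorphic.
\end{lemma}

\begin{proof}
First take $g=(-1,\dots,-1)$. Then $P$ is a point, $N_f=N_I$ and $\lambda(U)=\dim U$. By \eqref{eq::hom}, every simple object of $\cW$ embeds in $N_I$. By Proposition~\ref{prop::product} and its proof, $\Sub N_I=\cW$ and $H_\cW=0$. So $N_I$ is an injective cogenerator, and $\cW$ is equivalent to the category of modules over a finite-dimensional basic algebra $\Lambda$. The equivalence preserves families, since $\hom(U,N_I)=\dim U$.

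Chains of torsion-free classes of $\cW$ have bounded length. By \cite[Sections 3 and 5]{DIJ}, $\Lambda$ is then $\tau$-tilting finite, and every integer vector is the $g$-vector of a decorated $\Lambda$-module with vanishing $E$-invariant. By Theorem~\ref{theo::CLS}, every strongly reduced component of $\Lambda$ has a dense orbit.

Now let $g$ be arbitrary, let $N=N_f$ be general, and put $d=\dim H_\cW(N)$. By Lemma~\ref{lemm::open} for the single module $N$, the set of $f'$ with $N_{f'}\cong N$ has dimension at most
\[
\dim P+\lambda(N)-\hom(N,N)=\dim P-d .
\]
Let $Z$ be the closure, in a variety of $\Lambda$-modules, of the union of the orbits of the general $N_f$. It is irreducible, and the orbit of $N$ has codimension at least $d$ in it.

The exact functors of Lemma~\ref{lemm::complex} are represented by injective $\Lambda$-modules, which give a copresentation of $N$. So the $E$-invariant of $N$ over $\Lambda$ satisfies $\ext^1(N,N)\leq E_\Lambda(N)\leq d$. By Voigt's lemma, the orbit of $N$ has codimension at most $\ext^1(N,N)$ in any component containing $Z$. Hence $Z$ is a component, and it is strongly reduced. It therefore has a dense orbit.
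\end{proof}

If $\ext^1(S,S)\leq1$ and $E(S)$ exists, then $E(S)$ is uniserial in $\Filt S$. So $\kappa(S)$ is its length plus one, and is positive. The next lemma shows that graded potentials fall under this case.

\begin{lemma}\label{lemm::graded}
If $W$ is graded, then the labels $S$ in Proposition~\ref{prop::product} satisfy $\Ext^1(S,S)=0$.
\end{lemma}

\begin{proof}
Let $S$ label $\cF'\subset\cF$, and let $K=N_{\cF'}/N_\cF$. For $z\in\bC^*$, let $S^z\in\cW$ be obtained from $S$ by multiplying each arrow $a$ by $z^{\deg a}$. For $z$ near $1$, the module $S^z$ embeds in $N/N_\cF$ by Lemma~\ref{lemm::open}, and $\Hom(S^z,N/N_{\cF'})=0$ by semicontinuity. So $S^z$ embeds in $K$, and $\Hom(S^z,S)\neq0$. Near $z=1$ these spaces form a line bundle, in which the identity of $S$ extends to isomorphisms. Hence $S^z\cong S$ for all $z$. Since $S$ is a brick, it admits a grading.

Let $V$ be a graded complement of the coboundaries in $C^1(S,S)$. Let $\Phi(\xi)$ be the trace of $W$ on the representation $S+\xi$. This is a formal power series on $V$ of weight $1$. As $V$ is transversal to the orbit of $S$, its critical points are the $\xi$ for which $S+\xi$ satisfies the Jacobian relations.

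The critical point $0$ is isolated. Otherwise there is a non-zero formal arc $\xi(t)$ of critical points. It gives objects $S_m=S\otimes\bC[t]/(t^m)$ of length $m$ in $\Filt S$. There is no non-zero morphism from $S$ to $S+\xi(t)$ over $\bC[[t]]$. Indeed, after division by a power of $t$ it would be an isomorphism, contradicting transversality. So $\hom(S,S_m)$ is bounded by some $b$, and all the $S_m$ embed in $E(S)^b$, which is impossible.

The Hessian of $\Phi$ has kernel $\Ext^1(S,S)$. Eliminating the variables of a graded complement by the implicit function theorem, we obtain a series $\Phi_0$ on $\Ext^1(S,S)$ of weight $1$ and order at least $3$, with an isolated critical point. Let $\xi_i$ be homogeneous coordinates, of weights $w_i\in\bZ$. No coordinate axis is critical. So for each $i$, the series $\Phi_0$ contains a monomial $\xi_i^m\xi_j$ with $m\geq2$. The equation $mw_i+w_j=1$ implies
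\[
|w_j-\tfrac13|\geq2\,|w_i-\tfrac13|>0,
\]
as one checks separately for $w_i\geq1$ and $w_i\leq0$. This fails when $|w_i-\frac13|$ is maximal. Hence there are no coordinates.
\end{proof}

%----------------------------------------------------------
\subsection{Valuative independence}

\begin{theorem}\label{theo::main}
Let $(Q,W)$ be a quiver with potential, and let $\tB$ be any integer matrix whose first $r$ rows form $B$.
\begin{enumerate}
\item The generic characters $X_{\tg}$ are valuatively independent, and in particular linearly independent, under any one of the following conditions:
\begin{enumerate}
\item $\tB e\neq0$ for all non-zero $e\in\bN^r$, for instance $\tB$ has full rank;
\item $Q$ has no cycles of length $\leq2$ and admits a reddening sequence, and $W$ is non-degenerate;
\item $J$ is finite-dimensional and $\chi(\Gr_e(I_i))\geq0$ for all $e$ and $i$;
\item $J$ is finite-dimensional and $W$ is graded;
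\item $J$ is finite-dimensional and $\ext^1(S,S)\leq1$ for all bricks $S$ with $\tB\dv S=0$.
\end{enumerate}
\item For the characters $X_{\tg}$ with $g$ rigid, the same conclusion holds under {\rm(d)} or {\rm(e)} without the assumption that $J$ is finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ and $\delta$ be as in section~\ref{sect::coefficients}. The first $r$ entries of the exponent in \eqref{eq::leading} form $\ind_\delta g$. By Theorem~\ref{theo::index}, this exponent determines $g$, hence $\dv{t_\delta M_f}$, hence $\tg$. So the monomials displayed in \eqref{eq::leading} have pairwise different degrees.

Suppose that the coefficients $c(N_f)$ are non-zero for all such $v$. Then a non-trivial linear combination is non-zero, and its degree is the largest degree of the characters occurring in it. The vectors $v$ are dense in $\bR^n$, and a polytope is determined by its support function. Valuative independence follows. It remains to check that $c(N_f)\neq0$ in each case.

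In case (a), $\cW=0$ and $c(N_f)=1$.

In cases (d) and (e) and in part (2), Proposition~\ref{prop::product} applies, by Lemma~\ref{lemm::finite} or by rigidity. The labels satisfy $\ext^1(S,S)\leq1$, by Lemma~\ref{lemm::graded} or by hypothesis. So $c(N_f)>0$.

In case (c), the quiver Grassmannians of $\bigoplus_iI_i$ have non-negative Euler characteristics, so $c(N_I)\geq1$. Extend a maximal chain of torsion-free classes in $\Sub N_f$ to a maximal chain in $\cW=\Sub N_I$. Proposition~\ref{prop::product} for $N_I$ shows that $\kappa(S)\neq0$ for all its labels. The same proposition for $N_f$ gives $c(N_f)\neq0$.

In case (b), some cluster has the negatives of the standard basis vectors as its $g$-vectors. By section~\ref{sect::generic}, the $I_i$ are then finite-dimensional, and the numbers $\chi(\Gr_e(I_i))$ are the coefficients of the $F$-polynomials of this cluster. They are non-negative by the positivity theorem of \cite{LS}, so we are in case (c).
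\end{proof}

\begin{remark}\label{rema::open}
For an arbitrary $(Q,W)$ and $\tB$, the proof gives (L) as soon as the integers $c(N_f)$ are non-zero for one $v$. We have not proved that they always are. In the Jacobi-finite case and for rigid $g$, Proposition~\ref{prop::product} reduces this to the non-vanishing of $\kappa(S)$ for bricks with $\ext^1(S,S)\geq2$. That question cannot be avoided: if $Q$ has one vertex, $J$ is finite-dimensional and $n=1$, then $X_{-1}=\kappa(S)x^{-1}$ for the simple module $S$.
\end{remark}

%==========================================================
\section{Link with theta functions}\label{sect::theta}

In this section, $Q$ has no cycles of length $\leq2$ and admits a reddening sequence, $W$ is non-degenerate, and $\tB$ has full rank. Let $\mathcal U$ be the upper cluster algebra, with the frozen variables inverted. The generic characters form a basis of $\mathcal U$ by \cite{Qin}.

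For principal coefficients, the theta functions $\vartheta_{\tg}$ form another basis of $\mathcal U$ \cite{GHKK, Qin}. Each $\vartheta_{\tg}$ is the product of $x^{\tg}$ with a polynomial in the $x^{\tB e}$, $e\in\bN^r$, with constant term $1$. It is shown in \cite{CMMM} that they are valuatively independent, and that their Newton polytopes satisfy $\Newt(\vartheta_{m\tg})=m\Newt(\vartheta_{\tg})$ for $m\in\bN$.

Let $\mathsf N(g)$ be the convex hull of the dimension vectors of the submodules of a general $M_f$. This is the generic Newton polytope of \cite{Fei}.

\begin{corollary}\label{coro::theta}
Under these assumptions, the following hold.
\begin{enumerate}
\item For principal coefficients, $\Newt(\vartheta_{\tg})=\Newt(X_{\tg})=\tg+\tB\,\mathsf N(g)$ for all $\tg$.
\item The polytope $\mathsf N(g)$ does not depend on the non-degenerate potential, and $\mathsf N(mg)=m\,\mathsf N(g)$ for all $m\in\bN$.
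\item Choose any set of frozen variables, and let $\mathcal U^+\subset\mathcal U$ consist of the elements whose Laurent expansion is polynomial in these variables. The generic characters lying in $\mathcal U^+$ form a basis of $\mathcal U^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
The second equality in (1) follows from \eqref{eq::leading}, where all $N_f$ vanish. Choose $v$ as in section~\ref{sect::coefficients} such that $\tB^{\mathsf T}v$ has negative entries. For this degree, both $X_{\tg}$ and $\vartheta_{\tg}$ have leading term $x^{\tg}$. So $\vartheta_{\tg}$ occurs in the expansion of $X_{\tg}$ in the theta basis, and $X_{\tg}$ occurs in the expansion of $\vartheta_{\tg}$ in the generic basis. The first fact and \cite{CMMM} give $\Newt(\vartheta_{\tg})\subset\Newt(X_{\tg})$. The second fact and Theorem~\ref{theo::main} give the opposite inclusion.

Part (2) follows from (1), since theta functions do not depend on $W$ and their Newton polytopes scale linearly.

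For (3), expand an element of $\mathcal U^+$ in the generic basis. By Theorem~\ref{theo::main}, its Newton polytope contains that of each character which occurs. So these characters lie in $\mathcal U^+$.
\end{proof}

%==========================================================
\end{document}
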